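\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Homogenization of inhomogeneous incompressible flow\\ in random porous media of fixed porosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the density-dependent Darcy law, also known as the incompressible porous media equation, from the Navier--Stokes equations with variable density and viscosity. The medium is stationary and ergodic, with pores of size $\ve$ and fixed porosity. If the mass diffusivity satisfies $\ve^2\ll\kappa_\ve\ll1$, then local averages of the flow obey this law up to strongly vanishing errors, for all bounded initial densities and all times. The density converges strongly as long as the limit problem has a Lipschitz solution with bounded velocity.

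The condition $\kappa_\ve\gg\ve^2$ is sharp. If $\kappa_\ve=O(\ve^2)$, and in particular for the inhomogeneous Navier--Stokes equations without diffusion, the law fails for some smooth data in every smooth planar periodic medium and in the cubic lattice of balls.
\end{abstract}

{\bf AMS Subject Classification:} 35B27; 35Q35; 76D05; 76M50; 76S05.

{\bf Keywords:} homogenization; random porous media; miscible flow; Darcy's law; incompressible porous media equation.

\section{Introduction}

Salt water entering a coastal aquifer, brine sinking after it has dissolved carbon dioxide, and a solvent displacing oil are all flows of an incompressible fluid whose density and viscosity vary from point to point. On the scale of the reservoir molecular diffusion is weak. The standard model therefore couples a transport equation with Darcy's law:
\begin{equation}\label{ipm0}
\phi\,\partial_t\rho+\dv(\rho U)=0,\qquad \mu(\rho)K^{-1}U+\nabla P=\rho f,\qquad \dv U=0 .
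\end{equation}
Here $\phi$ is the porosity, $K$ the permeability and $\mu$ the viscosity. For constant $\mu$ this is the incompressible porous media (IPM) equation, and for two-valued $\rho$ it is the Muskat problem; see \cite{CGO,Otto,Sz}. We ask whether \eqref{ipm0} follows from the equations of motion in the pores.

For a homogeneous fluid the derivation of Darcy's law is classical. Periodic media were treated in \cite{Tartar,Allaire,Mik} and random media in \cite{BK,Wright}. Compressible fluids were studied in \cite{Mas}, where the pressure law provides compactness of the density. For miscible mixtures with non-vanishing diffusion we refer to \cite{AM}, for Darcy limits of thermoviscous fluids to \cite{PW}, and for two fluids in an elastic skeleton to \cite{Meir}.

The inhomogeneous incompressible Navier--Stokes equations have been homogenized in three-dimensional domains with holes of size $\ve^\alpha$ at mutual distance $\ve$. The cases $\alpha>3$ and $\alpha=3$ are treated in \cite{LPY} and \cite{Pan}. The closest work to ours is that of Basari\'c, Oschmann and Pan \cite{BOP}. For $1<\alpha<3$ and constant viscosity they prove convergence on the torus to smooth solutions of \eqref{ipm0} with $\phi=1$. In these three papers the volume of the solid tends to zero. The case $\alpha=1$, which is that of an actual rock, is not covered, and we know of no earlier derivation of \eqref{ipm0} in this case.

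When $\alpha=1$ the velocity has oscillations of order one in each pore. The density has no compactness, and its oscillations act back on the velocity through the force and the viscosity. We show that the outcome is decided by the size of the mass diffusivity $\kappa_\ve\to0$.

If $\kappa_\ve\gg\ve^2$, then \eqref{ipm0} is valid in every stationary ergodic medium with uniformly regular pores. For arbitrary bounded data and on any time interval, averages over balls of radius $\ell$, with $\ve\ll\ell\ll\sqrt{\kappa_\ve}$, satisfy \eqref{ipm0} up to errors that vanish in $L^1$ (Theorem \ref{T1}). This justifies the method of volume averaging \cite{Whit} even for unstable flows, in which the averages themselves need not converge strongly. We deduce strong convergence to any Lipschitz solution of \eqref{ipm0} with bounded velocity (Theorem \ref{T2}). For constant viscosity we also show that all weak limits solve the relaxed system of Sz\'ekelyhidi \cite{Sz} (Theorem \ref{T3}).

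If $\kappa_\ve=O(\ve^2)$, then \eqref{ipm0} is in general false (Theorem \ref{T4}). In particular the convergence theorem of \cite{BOP} does not extend to $\alpha=1$, whatever constants are chosen for $\phi$ and $K$.

The threshold says that diffusion must cross a pore before the fluid crosses the reservoir. It goes back to Taylor's study of a passive solute in a pipe \cite{Taylor}; see \cite{AMP} for solutes in prescribed periodic flows. The role of first integrals of the cell flow in the homogenization of transport equations was shown in \cite{E,HX}, and our counterexample relies on it.

The main difficulty in Theorem \ref{T1} is that there is no limit object to compare with. We compare the velocity with the Darcy field generated by the local average of the microscopic density itself. This field depends on $\ve$ and on the realization, and it is not uniformly bounded. We prove that it varies slowly, and that this suffices to build oscillating test functions.

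Section \ref{S2} presents the model and the assumptions. Section \ref{S3} contains the definition of a solution and the basic estimates. The homogenization theorems are stated and proved in Section \ref{S4}, and the counterexample in Section \ref{S5}.

\section{Problem setup}\label{S2}

Let $d\in\{2,3\}$. Let $(\Omega,\mathcal F,\mathbf P)$ be a standard probability space with a measurable, measure preserving and ergodic action $\mathcal T_y$, $y\in\R^d$. The pore space is a random open set of the form $O=O(\omega)=\{y:\mathcal T_y\omega\in\mathcal O\}$ with $\mathcal O\in\mathcal F$. Its porosity is $\phi=\mathbf P(\mathcal O)$. For a random variable $h$ we write $h_\ve(x)=h(\mathcal T_{x/\ve}\omega)$. Periodic media correspond to $\Omega=\T^d=\R^d/\Z^d$; for them all our statements hold for every $\omega$.

The reservoir $Q$ is a bounded domain of class $C^2$. If the medium is periodic we also allow $Q=\T^d$, with $1/\ve\in\mathbb N$. In that case everything said about $\partial Q$ and about extension outside $Q$ is to be ignored. We fix $T>0$ and set
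\[
Q_T=(0,T)\times Q,\qquad Q^\ve=Q\cap\ve O,\qquad \chi^\ve=\mathbf 1_{Q^\ve}.
\]
The density $\rho^\ve$ and the velocity $u^\ve$ satisfy, in $(0,T)\times Q^\ve$,
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_t\rho^\ve+\dv J^\ve=0,\qquad J^\ve=\rho^\ve u^\ve-\kappa_\ve\nabla\rho^\ve,\qquad \dv u^\ve=0,\\
&\sigma_\ve\big(\partial_t(\rho^\ve u^\ve)+\dv(u^\ve\otimes J^\ve)\big)-\ve^2\dv\big(2\mu(\rho^\ve)e(u^\ve)\big)+\nabla p^\ve=F(\rho^\ve).
\end{aligned}\right.
\end{equation}
Here $e(u)$ is the symmetric gradient and $F(r)=rf+g$. The boundary and initial conditions are
\begin{equation}\label{BC}
u^\ve=0,\quad J^\ve\cdot n=0\quad\text{on }\partial Q^\ve,\qquad \rho^\ve(0)=\rho_0^\ve,\quad \sigma_\ve u^\ve(0)=\sigma_\ve u_0^\ve .
\end{equation}
Momentum is carried by the total mass flux $J^\ve$, as in \cite{AGG}. The usual Darcy scaling of velocity and time gives $\sigma_\ve=\ve^4$. For this value, with $\kappa_\ve=0$, $g=0$ and constant $\mu$, \eqref{NS} is the system of \cite{BOP} at $\alpha=1$. For $\sigma_\ve=0$ it is the Stokes--transport system.

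\subsection{Main assumptions}

The constant $M\ge3$ below is deterministic, and (A.1), (A.2) are required almost surely.
\begin{itemize}
\item[{\bf(A.1)}] $|B_1(z)\cap O|\ge1/M$ and $|B_1(z)\setminus O|\ge 1/M$ for all $z\in\Z^d$.
\item[{\bf(A.2)}] For each $z\in\Z^d$ there is a linear map $\mathcal B_z$ from the functions of zero mean in $L^2(O\cap B_3(z))$ into $H^1_0(O\cap B_M(z))^d$ such that $\dv\mathcal B_z\gamma=\gamma$ and $\|\mathcal B_z\gamma\|_{W^{1,p}}\le M\|\gamma\|_{L^p}$ for $p=2,3$.
\item[{\bf(A.3)}] $0<\rho_-\le\rho_0^\ve\le\rho_+$, and $u_0^\ve$ is bounded in $L^2$.
\item[{\bf(A.4)}] $\mu$ is positive and Lipschitz on $[\rho_-,\rho_+]$, and $f,g\in L^\infty(Q_T)^d$.
\item[{\bf(A.5)}] $0\le\sigma_\ve\le\ve^4$, $\kappa_\ve\ge0$ and $\kappa_\ve\to0$.
\end{itemize}
Condition (A.2) expresses uniform local connectedness of the pores. By \cite{ADM} it holds if $O\cap B_3(z)$ lies in a John subdomain of $O\cap B_M(z)$ with uniform constant. Thus (A.1) and (A.2) hold for connected periodic Lipschitz sets $O\ne\R^d$. In a suitable unit of length they also hold for complements of stationary packings of uniformly separated balls of comparable radii with no large voids. No mixing condition is imposed.

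\section{Weak solutions and basic estimates}\label{S3}

Functions are extended by zero outside their domain, and $\nabla\rho^\ve$ means the zero extension of the gradient taken in $Q^\ve$. We write $\|\cdot\|$ for the space-time $L^2$ norm, and
\[
\nn{v}=\|v\|+\ve\|\nabla v\|,\qquad \mathcal V^\ve=\{v\in H_0^1(Q^\ve)^d:\dv v=0\}.
\]

\begin{definition}\label{def}
A weak solution of \eqref{NS}--\eqref{BC} is a pair $\rho^\ve\in C([0,T];L^2(Q^\ve))$, $u^\ve\in L^2(0,T;\mathcal V^\ve)$, with $\rho_-\le\rho^\ve\le\rho_+$ in $Q^\ve$ and $\nabla\rho^\ve\in L^2$ if $\kappa_\ve>0$, that has the following properties. For all Lipschitz functions $\zeta$ on $\overline{Q_T}$, all $c\in\R$ and all $t\le T$,
\begin{gather}
\Big[\int_{Q^\ve}\rho^\ve\zeta\Big]_0^t=\int_0^t\!\!\int_{Q^\ve}\big(\rho^\ve\partial_t\zeta+J^\ve\cdot\nabla\zeta\big),\label{mass}\\
\begin{split}
\Big[\int_{Q^\ve}(\rho^\ve-c)^2\zeta^2\Big]_0^t&+2\kappa_\ve\int_0^t\!\!\int_{Q^\ve}|\nabla((\rho^\ve-c)\zeta)|^2\\
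&\le2\int_0^t\!\!\int_{Q^\ve}(\rho^\ve-c)^2\big(\zeta\partial_t\zeta+\zeta u^\ve\cdot\nabla\zeta+\kappa_\ve|\nabla\zeta|^2\big).
\end{split}\label{sq}
\end{gather}
For all $w\in C_c^1((0,T);\mathcal V^\ve\cap W^{1,3})$,
\begin{equation}\label{mom}
a(u^\ve,w)-\iint F(\rho^\ve)\cdot w=I(w):=\sigma_\ve\iint u^\ve\cdot\big(\rho^\ve\partial_tw+(J^\ve\cdot\nabla)w\big),
\end{equation}
where $a(u,w)=2\ve^2\iint\mu(\rho^\ve)e(u):e(w)$. Finally,
\begin{equation}\label{en}
a(u^\ve,u^\ve)\le\frac{\sigma_\ve}2\int\rho_0^\ve|u_0^\ve|^2+\iint F(\rho^\ve)\cdot u^\ve .
\end{equation}
\end{definition}

The usual finite energy solutions, constructed as in \cite{AKM,Lions}, have these properties. For them \eqref{sq} is an equality, by the chain rule if $\kappa_\ve>0$ and by renormalization \cite{DL} if $\kappa_\ve=0$. Our results concern all weak solutions.

\begin{lemma}\label{Lap}
Every $v\in L^2(0,T;\mathcal V^\ve)$ satisfies $\nn v^2\le Ca(v,v)$. Every weak solution satisfies
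\begin{equation}\label{apr}
\nn{u^\ve}+\sqrt{\kappa_\ve}\,\|\nabla\rho^\ve\|+\|J^\ve\|\le C .
\end{equation}
\end{lemma}
\begin{proof}
By (A.1), $v$ vanishes on a fixed fraction of each ball $\ve B_1(z)$, so $\|v\|\le C\ve\|\nabla v\|$. Also $\|\nabla v\|^2=2\|e(v)\|^2$. Now use \eqref{en}, and \eqref{sq} with $\zeta=1$, $c=0$.
\end{proof}

The next lemma plays the role of Tartar's restriction operator \cite{Tartar}.

\begin{lemma}\label{Ldiv}
Let $h\in L^2$ be a compactly supported vector field such that $\gamma=\dv h$ belongs to $L^3$ and vanishes outside $\ve O$. There is a field $\mathcal Bh\in H_0^1(\ve O)^d$, linear in $h$ and supported within distance $(M+1)\ve$ of $\supp h$, such that $\dv\mathcal Bh=\gamma$ and
\begin{align*}
\|\mathcal Bh\|_{L^2}+\ve\|\nabla\mathcal Bh\|_{L^2}&\le C\big(\|h\|_{L^2}+\ve\|\gamma\|_{L^2}\big),\\
\|\nabla\mathcal Bh\|_{L^3}&\le C\big(\ve^{-1-d/6}\|h\|_{L^2}+\|\gamma\|_{L^3}\big).
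\end{align*}
\end{lemma}
\begin{proof}
By scaling we take $\ve=1$. Let $\zeta_z=\zeta(\cdot-z)$, $z\in\Z^d$, be a smooth partition of unity with $\supp\zeta\subset B_1$. Let $m_z$ be the uniform probability density on $O\cap B_1(z)$. The numbers
\[
j_{zz'}=\int h\cdot(\zeta_z\nabla\zeta_{z'}-\zeta_{z'}\nabla\zeta_z)
\]
are antisymmetric, vanish for $|z-z'|\ge2$, and satisfy $\sum_{z'}j_{zz'}=\int\gamma\zeta_z$. Hence $\gamma=\sum_z\gamma_z$ with
\[
\gamma_z=\gamma\zeta_z-m_z\int\gamma\zeta_z+\frac12\sum_{z'}j_{zz'}(m_z-m_{z'}).
\]
Each $\gamma_z$ has zero mean and vanishes outside $O\cap B_3(z)$. Moreover $\|\gamma_z\|_{L^p}\le C(\|\gamma\|_{L^p(B_1(z))}+\|h\|_{L^2(B_1(z))})$ for $p=2,3$. Set $\mathcal Bh=\sum_z\mathcal B_z\gamma_z$. The estimates follow from the bounded overlap of the supports and the inclusion $\ell^2\subset\ell^3$.
\end{proof}

For $x\in Q$ and $L\gg\ve$, let $R_L^\ve(t,x)$ be the mean of $\rho^\ve(t)$ over $Q^\ve\cap B_L(x)$.

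\begin{lemma}\label{Lpoi}
If $\kappa_\ve>0$ and $C_0\ve\le L\le1$ with $C_0$ large, then $\|\chi^\ve(\rho^\ve-R_L^\ve)\|^2\le C(L^2/\kappa_\ve+L)$.
\end{lemma}
\begin{proof}
Let $r\in H^1(O\cap B_M(z))$ have mean $\bar r$ on $O\cap B_3(z)$. Integrating $r\dv\mathcal B_z(r-\bar r)$ by parts gives
\[
\|r-\bar r\|_{L^2(O\cap B_3(z))}\le M\|\nabla r\|_{L^2(O\cap B_M(z))}.
\]
By (A.1) this also controls the differences between the means of $r$ on $O\cap B_1(z)$ at neighbouring lattice points. We apply the discrete Poincar\'e inequality on a lattice cube to these means and rescale. For $B_{5L}(x_0)\subset Q$ and a suitable $c=c(t)$ we get
\[
\int_{B_{2L}(x_0)}\chi^\ve|\rho^\ve-c|^2\le CL^2\int_{B_{5L}(x_0)}|\nabla\rho^\ve|^2 .
\]
By Jensen's inequality and (A.1), $\int_{B_L(x_0)}|R_L^\ve-c|^2$ obeys the same bound. Sum over balls $B_L(x_0)$ of bounded overlap that cover $Q$ up to a boundary layer of measure $CL$, integrate in time and use \eqref{apr}.
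\end{proof}

\section{Homogenization result}\label{S4}

In this section $\kappa_\ve/\ve^2\to\infty$. We fix any radius $\ell=\ell_\ve$ such that
\begin{equation}\label{rev}
\ell/\ve\to\infty,\qquad \ell/\sqrt{\kappa_\ve}\to0,
\end{equation}
and set $R^\ve=R^\ve_\ell$. The mean of a function $v$ over the whole ball $B_L(x)$ is denoted by $\av v_L(x)$.

By the Birkhoff theorem, if $h\in L^2(\Omega)$ then almost surely $\int_B|h_\ve|^2\to|B|\,\E|h|^2$ for every ball $B$. We use this for countably many $h$, all determined by the medium. The exceptional set of $\omega$ is therefore independent of the data and of the solutions.

\subsection{Slowly varying families. Local averages}

\begin{definition}
A family $v^\ve$, bounded in $L^2(Q_T)$ and extended by zero, is \emph{slow} if
\[
\sup_{|(s,y)|\le\ell}\|v^\ve(\cdot+s,\cdot+y)-v^\ve\|\to0\qquad\text{as }\ve\to0 .
\]
\end{definition}

A fixed function of $L^2(Q_T)$ is slow, and so is a Lipschitz function of a slow family. By H\"older's inequality, the product of two slow families is slow if one is bounded in $L^\infty$ and the other in $L^q$ for some $q>2$.

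\begin{lemma}\label{Lav}
Let $h\in L^2(\Omega)$. Almost surely, $\av{h_\ve}_L\to\E h$ in $L^2_{\rm loc}$ whenever $L/\ve\to\infty$ and $L\le1$. Moreover, for every slow family $v^\ve$,
\begin{equation}\label{avg}
\av{h_\ve v^\ve}_\ell-(\E h)v^\ve\to0\ \text{ in }L^1,\qquad \int_0^T\Big|\int(h_\ve-\E h)v^\ve\,dx\Big|\,dt\to0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $h^k(\omega)$ be the mean of $h(\mathcal T_y\omega)$ over $|y|<k$, $k\in\mathbb N$. For fixed $k$ the difference $\av{h_\ve}_L-\av{h_\ve^k}_L$ is $O(k\ve/L)$ in $L^2_{\rm loc}$. The upper limit of $\|\av{h^k_\ve}_L-\E h\|_{L^2(B)}$ is at most $C_B\|h^k-\E h\|_{L^2(\Omega)}$, which tends to zero as $k\to\infty$ by the mean ergodic theorem. This proves the first claim. Next,
\[
\|\av{h_\ve v^\ve}_\ell-\av{h_\ve}_\ell v^\ve\|_{L^1}\le C\sup_{|y|\le\ell}\|v^\ve(\cdot,\cdot+y)-v^\ve\|\to0 .
\]
This gives the first relation in \eqref{avg}. The second follows by integration in $x$.
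\end{proof}

\begin{lemma}\label{LR}
The family $R^\ve$ is slow, and $\|\chi^\ve(\rho^\ve-R^\ve)\|\to0$.
\end{lemma}
\begin{proof}
Let $L=(\ell\sqrt{\kappa_\ve})^{1/2}$, so that $\ell\ll L\ll\sqrt{\kappa_\ve}$. Set $S^\ve=\phi^{-1}\av{\rho^\ve}_L$ in $Q_T$. By \eqref{mass}, $\partial_t\av{\rho^\ve}_L=-\dv\av{J^\ve}_L$. The gradient of the averaging kernel is a measure of mass $C/L$, so \eqref{apr} gives $\|\nabla_{t,x}S^\ve\|_{L^2(Q_T)}\le C/L$. Since $S^\ve$ is bounded, it is slow.

In the rest of the proof $o(1)$ refers to $L^2(Q_T)$. We have $\av{\rho^\ve}_L=\av{\chi^\ve}_LR_L^\ve$ and $\av{\chi^\ve}_L=\phi+o(1)$. Hence $S^\ve=R_L^\ve+o(1)$, and $\rho^\ve=\chi^\ve S^\ve+o(1)$ by Lemma \ref{Lpoi}. In the same way, and by \eqref{avg},
\[
\phi R^\ve=\av{\rho^\ve}_\ell+o(1)=\av{\chi^\ve S^\ve}_\ell+o(1)=\phi S^\ve+o(1).
\]
Both claims follow.
\end{proof}

\subsection{Effective system and homogenization theorems}

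Let $\mathcal S$ consist of the random vectors whose realizations are of class $C^1$, have closed support contained in $O$, and are bounded together with their gradients by a deterministic constant. Let $\mathcal X$ be the closure of $\mathcal S$ in the norm $(\E|v|^2+\E|\nabla v|^2)^{1/2}$, and let $\mathcal V=\{v\in\mathcal X:\dv v=0\}$. On $\mathcal V$ we have $\E|v|^2\le C\,\E|\nabla v|^2=2C\,\E|e(v)|^2$, by (A.1) and stationarity. So for $\xi\in\R^d$ there is a unique $w^\xi\in\mathcal V$ with
\begin{equation}\label{cell}
2\E[e(w^\xi):e(v)]=\xi\cdot\E v\qquad\text{for all }v\in\mathcal V .
\end{equation}
The permeability is the symmetric matrix defined by $K\xi=\E w^\xi$.

\begin{lemma}\label{Lcell}
The matrix $K$ is positive definite. For all $\xi\in\R^d$ and $\delta>0$ there are a scalar $\pi$, a matrix $A$ and a vector $b$ in $L^2(\Omega)$, with $\|A\|_{L^2(\Omega)}+\|b\|_{L^2(\Omega)}\le\delta$, such that almost surely
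\begin{equation}\label{real}
\int\big(2e(w^\xi)_\ve:\ve e(v)-\xi\cdot v\big)=\int\big(\ve\pi_\ve\dv v+A_\ve:\ve\nabla v+b_\ve\cdot v\big)
\end{equation}
for all $\ve>0$ and all $v\in H_0^1(\ve O)^d$ with bounded support.
\end{lemma}
\begin{proof}
The difference of the two sides of \eqref{cell} is a functional on $\mathcal X$ that vanishes on the kernel of $\dv:\mathcal X\to L^2(\Omega)$. It therefore lies in the closure of the range of the adjoint. This gives $\pi$, $A$, $b$ with the stated bound such that $\E[\tilde A:\nabla v+\tilde b\cdot v]=0$ on $\mathcal X$, where $\tilde A=2e(w^\xi)-\pi\,{\rm Id}-A$ and $\tilde b=-\xi-b$.

Let $\psi\in C_c^\infty(\R^d)^d$ and $r>0$. Let $Y$ be a bounded random variable that vanishes unless $\supp\psi+\overline B_r\subset O$. Then $v(\omega)=\int\psi(y)Y(\mathcal T_{-y}\omega)\,dy$ belongs to $\mathcal S$. By stationarity,
\[
\E\Big[Y\int\big(\tilde A(\mathcal T_y\omega):\nabla\psi+\tilde b(\mathcal T_y\omega)\cdot\psi\big)\,dy\Big]=0 .
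\]
Taking countably many $\psi$ and $r$, we find that $\dv\tilde A=\tilde b$ in $O$ almost surely. This is \eqref{real}.

Suppose that $\xi\cdot K\xi=0$, so that $w^\xi=0$. Let $\gamma^\ve=\mathbf 1_{B_1\cap\ve O}(\xi\cdot x-c^\ve)$, where the constants $c^\ve\to0$ make the mean zero. Choose $h^\ve$ bounded in $H_0^1(B_1)^d$ with $\dv h^\ve=\gamma^\ve$, and put $v=\mathcal Bh^\ve$ in \eqref{real}. The left side equals $\int(\xi\cdot x)\gamma^\ve$ and tends to $\phi\int_{B_1}(\xi\cdot x)^2$. The upper limit of the right side is at most $C\delta$. As $\delta$ is arbitrary, $\xi=0$.
\end{proof}

Let $W$ be the random matrix with columns $W^i=w^{K^{-1}e_i}$, so that $\E W={\rm Id}$. The homogenized problem is
\begin{equation}\label{hom}
\left\{
\begin{aligned}
&\phi\,\partial_t\rho+\dv(\rho U)=0&&\text{in }Q_T,\\
&\mu(\rho)K^{-1}U+\nabla P=F(\rho),\quad \dv U=0&&\text{in }Q_T,\\
&U\cdot n=0&&\text{on }(0,T)\times\partial Q .
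\end{aligned}\right.
\end{equation}
For any measurable $\rho:Q_T\to[\rho_-,\rho_+]$ the last two lines form, at almost every time, a uniformly elliptic Neumann problem for $P$. We normalize $P$ to have zero mean and denote the resulting velocity by $U=\mathcal D[\rho]$.

In the following three theorems we assume (A.1)--(A.5) and \eqref{rev}. The conclusions hold almost surely, for every family of weak solutions.

\begin{theorem}\label{T1}
Let $U^\ve=\mathcal D[R^\ve]$. Then
\begin{equation}\label{main}
\chi^\ve(\rho^\ve-R^\ve)\to0\ \text{ in }L^2(Q_T),\qquad u^\ve-W_\ve U^\ve\to0\ \text{ in }L^1(Q_T).
\end{equation}
Furthermore $\av{u^\ve}_\ell-U^\ve\to0$ in $L^1$, and there are $r_0^\ve,r_1^\ve\to0$ in $L^1$ such that
\begin{equation}\label{resid}
\partial_t(\phi R^\ve+r_0^\ve)+\dv(R^\ve U^\ve+r_1^\ve)=0\qquad\text{in }(0,T)\times\R^d .
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
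Let $(\rho,U)$ solve \eqref{hom}, with $\rho:\overline{Q_T}\to[\rho_-,\rho_+]$ Lipschitz and $U$ bounded. If $\|\rho_0^\ve-\rho(0)\|_{L^2(Q^\ve)}\to0$, then
\[
\sup_{t\le T}\|\rho^\ve(t)-\rho(t)\|_{L^2(Q^\ve)}\to0,\qquad u^\ve-W_\ve U\to0\ \text{ in }L^1(Q_T),\qquad u^\ve\rightharpoonup U\ \text{ in }L^2(Q_T).
\]
\end{theorem}

\begin{theorem}\label{T3}
Let $\mu=1$, and let $\chi^\ve\rho_0^\ve\rightharpoonup\phi\rho_0$ in $L^2(Q)$. Along a subsequence, $\chi^\ve\rho^\ve\rightharpoonup\phi\rho$, $u^\ve\rightharpoonup U$ and $J^\ve\rightharpoonup\rho U+m$ in $L^2(Q_T)$. Every such limit satisfies $U=\mathcal D[\rho]$ and
\begin{equation}\label{relax}
\phi\,\partial_t\rho+\dv(\rho U+m)=0,\qquad m\cdot K^{-1}m\le(\rho_+-\rho)(\rho-\rho_-)\,f\cdot m,
\end{equation}
with initial value $\rho_0$ and no flux through $\partial Q$.
\end{theorem}

\begin{remark}
For local existence of smooth solutions of \eqref{hom} with constant viscosity see \cite{CGO,BOP}. If $K={\rm Id}$, $f=-e_d$ and the densities are normalized to $\rho_\pm=\pm1$, the inequality in \eqref{relax} reads $|m+\frac12(1-\rho^2)e_d|\le\frac12(1-\rho^2)$. This is the constraint that defines subsolutions of the Muskat problem in \cite{Sz}.
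\end{remark}

\subsection{Proof of Theorem \ref{T1}}

The first relation in \eqref{main} is contained in Lemma \ref{LR}. We prove the second in three steps. Repeated indices $i$ are summed.

\medskip\noindent{\bf Step 1. The family $U^\ve$ is slow.}
Let $G=K/\mu(R^\ve)$ and $F=F(R^\ve)$; both are bounded and slow. We have $U^\ve=G(F-\nabla P)$, where $P$ solves the Neumann problem $\dv(G\nabla P-GF)=0$. The Meyers estimate for this problem \cite{GM} provides $q>2$ and $C$, depending only on $Q$ and the ellipticity constants, such that $\|\nabla P\|_{L^q(Q)}\le C\|GF\|_{L^q(Q)}$. Thus
\begin{equation}\label{mey}
\|U^\ve(t)\|_{L^q(Q)}+\|\nabla P(t)\|_{L^q(Q)}\le C\qquad\text{for a.e. }t .
\end{equation}
Let $\mathsf d$ denote the increment under a shift of length at most $\ell$. For a time shift, subtract the equations and test with $\mathsf dP$. On the set of times where both are defined this gives
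\[
\|\nabla\mathsf dP\|\le C\|(\mathsf dG)\nabla P\|+C\|\mathsf d(GF)\| .
\]
For a space shift, test with $\zeta^2\mathsf dP$, where $\zeta\in C_c^\infty(Q)$ and $0\le\zeta\le1$. This gives the same bound for $\|\zeta\nabla\mathsf dP\|$, with the additional term $C\|(\mathsf dP)\nabla\zeta\|\le C_\zeta\ell$. The right sides tend to zero uniformly in the shift, by \eqref{mey} and because $\mathsf dG\to0$ in every $L^p$, $p<\infty$. By \eqref{mey} again, thin neighbourhoods of $\partial Q_T$ contribute uniformly little. Hence $\nabla P$ and $U^\ve$ are slow.

\medskip\noindent{\bf Step 2. The test function.}
Fix $N\ge1$ and $\delta=1/k$, $k\in\mathbb N$, and put $\eta=N^{1-q/2}+N\delta$. We write $O(\eta)$ for a function whose space-time $L^2$ norm, or a number whose modulus, has upper limit at most $C\eta$ as $\ve\to0$. Here $C$ is independent of $N$ and $\delta$.

Let $\mathcal J$ be a smooth space-time mollifier at scale $\ell$. Truncate $U^\ve$ at modulus $N$, set it to zero within distance $2\ell$ of $\partial Q_T$, and convolve with $\mathcal J$. By Step 1 and \eqref{mey}, the resulting field $V$ satisfies
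\begin{equation}\label{V}
|V|\le N,\qquad |\nabla_{t,x}^jV|\le CN\ell^{-j}\ \ (j=1,2),\qquad V-U^\ve=O(\eta).
\end{equation}

We also need a solenoidal approximation of $U^\ve$ with compact support. The zero extension of $U^\ve$ is solenoidal, hence so is $U_1=\mathcal J*(\mathbf 1_{(2\ell,T-2\ell)}U^\ve)$. Step 1 gives $\|U_1-U^\ve\|+\ell\|\nabla U_1\|\to0$. Choose $\nu\in C_c^\infty(\R^d)^d$ with $\nu\cdot n\ge3$ on $\partial Q$, and set
\[
\Psi(x)=x+\ell\nu(x),\qquad U_2=(\det\nabla\Psi)(\nabla\Psi)^{-1}\,U_1\circ\Psi .
\]
On the torus take $\nu=0$. By the Piola identity $U_2$ is solenoidal. For small $\ve$ it is supported in $Q_T$, at distance at least $\ell$ from $\partial Q_T$. Moreover $\|U_2-U_1\|\le C\ell(\|U_1\|+\|\nabla U_1\|)\to0$, and $\|U_2(t)\|_{L^2}+\ell\|\partial_tU_2(t)\|_{L^2}\le C$.

Choose $Z^i\in\mathcal S$ with $\|Z^i-W^i\|_{\mathcal X}\le\delta$. The field $W^i-e_i$ is solenoidal with zero mean. By the Weyl decomposition \cite[Chapter 7]{JKO}, such fields are limits in $L^2(\Omega)$ of divergences of stationary skew-symmetric matrices. So we can choose skew-symmetric $\Sigma^i$, with $\Sigma^i$ and $\nabla\Sigma^i$ in $L^2(\Omega)$, such that $\|W^i-e_i-\dv\Sigma^i\|_{L^2(\Omega)}\le\delta$. Define
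\[
h=Z_\ve^iV_i-U_2-\dv(\ve\Sigma^i_\ve V_i),\qquad w=Z^i_\ve V_i-\mathcal Bh .
\]
The last two terms of $h$ are solenoidal. Hence $\gamma=\dv h=\dv(Z_\ve^iV_i)$ is bounded and vanishes outside $\ve O$. Lemma \ref{Ldiv} applies, and $w$ is admissible in \eqref{mom} for small $\ve$. By \eqref{V},
\begin{align*}
h&=(Z^i-e_i-\dv\Sigma^i)_\ve V_i+(V-U_2)-\ve\Sigma_\ve^i\nabla V_i=O(\eta),\\
\ve\gamma&=(\dv Z^i)_\ve V_i+\ve Z^i_\ve\cdot\nabla V_i=O(\eta).
\end{align*}
Therefore $\nn{\mathcal Bh}=O(\eta)$, and
\begin{equation}\label{w}
w=W_\ve V+O(\eta),\qquad \ve\nabla w=(\nabla Z^i)_\ve V_i+O(\eta).
\end{equation}

For fixed $N$ and $\delta$ we have $\|h(t)\|_{L^2}+\ve\|\gamma(t)\|_{L^\infty}\le C_{N,\delta}$, and a time derivative costs a factor $1/\ell$. Lemma \ref{Ldiv} then gives $\|\nabla w(t)\|_{L^3}\le C_{N,\delta}\ve^{-3/2}$ and $\|\partial_tw\|\le C_{N,\delta}/\ve$. By \eqref{apr} and the Sobolev inequality, $\|u^\ve\|_{L^2_tL^6_x}\le C/\ve$. Consequently
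\begin{equation}\label{inert}
|I(w)|\le C_{N,\delta}\,\sigma_\ve\,\ve^{-5/2}\to0 .
\end{equation}

\medskip\noindent{\bf Step 3. Comparison of energies.}
Let $z=u^\ve-w$. For fixed $N$ and $\delta$ the norm $\nn z$ is bounded. By \eqref{mom}, \eqref{en} and \eqref{inert},
\begin{equation}\label{zz}
a(z,z)\le\iint F(\rho^\ve)\cdot z-a(w,z)+o(1).
\end{equation}
Let $\tilde\mu=\mathcal J*(\mathbf 1_{Q_T}\mu(R^\ve))$ and $\zeta_i=\tilde\mu V_i$. Then $|\zeta_i|\le CN$ and $\ve\|\nabla\zeta_i\|_{L^\infty}\to0$. By Lemma \ref{LR}, both $\tilde\mu-\mu(R^\ve)$ and $\chi^\ve(\tilde\mu-\mu(\rho^\ve))$ tend to zero in $L^2(Q_T)$. Since $(\nabla Z^i)_\ve V_i$ is bounded, \eqref{w} gives, in $(0,T)\times Q^\ve$,
\[
\mu(\rho^\ve)\,\ve e(w)=e(Z^i)_\ve\zeta_i+O(\eta)=e(W^i)_\ve\zeta_i+O(\eta).
\]
Apply \eqref{real} with $\xi=K^{-1}e_i$ and $v=\zeta_iz$. As $\dv v=z\cdot\nabla\zeta_i$, the term with $\pi$ is $o(1)\nn z$, like all other terms containing $\ve\nabla\zeta_i$. The remaining terms with $A$ and $b$ are at most $(CN\delta+o(1))\nn z$. Hence
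\[
a(w,z)=\iint\tilde\mu K^{-1}V\cdot z+O(\eta)\nn z=\iint\mu(R^\ve)K^{-1}U^\ve\cdot z+O(\eta)\nn z .
\]
The field $z(t)$ is orthogonal to gradients, so the last integral equals $\iint F(R^\ve)\cdot z$. By Lemma \ref{LR} this is $\iint F(\rho^\ve)\cdot z+o(1)$. Now \eqref{zz} and Lemma \ref{Lap} give $\nn z=O(\eta)$. Together with \eqref{V} and \eqref{w} this yields
\[
\|u^\ve-W_\ve U^\ve\|_{L^1}\le C\|u^\ve-W_\ve V\|+\|W_\ve\|_{L^2(Q_T)}\|V-U^\ve\|=O(\eta).
\]
Letting $\delta\to0$ and then $N\to\infty$ proves \eqref{main}.

\medskip
Finally, \eqref{main} and \eqref{apr} imply
\begin{equation}\label{flux}
J^\ve-W_\ve R^\ve U^\ve\to0\qquad\text{in }L^1(Q_T).
\end{equation}
The families $R^\ve$, $U^\ve$ and $R^\ve U^\ve$ are slow. By \eqref{avg}, the functions $\av{u^\ve}_\ell-U^\ve$, $r_0^\ve=\av{\rho^\ve}_\ell-\phi R^\ve$ and $r_1^\ve=\av{J^\ve}_\ell-R^\ve U^\ve$ tend to zero in $L^1$. Equation \eqref{resid} is the average of \eqref{mass}. \qed

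\subsection{Proofs of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
As in \cite{BOP}, we estimate $\mathcal E(t)=\int_{Q^\ve}|\rho^\ve-\rho|^2$. Use \eqref{sq} with $\zeta=1$, $c=0$, and \eqref{mass} with $\zeta=\rho$:
\[
\mathcal E(t)\le\mathcal E(0)-2\int_0^t\!\!\int_{Q^\ve}\big((\rho^\ve-\rho)\partial_t\rho+J^\ve\cdot\nabla\rho\big).
\]
By \eqref{main}, \eqref{flux} and \eqref{avg}, the double integral equals, up to an error that vanishes uniformly in $t$,
\[
\int_0^t\!\!\int_Q\big(\phi(R^\ve-\rho)\partial_t\rho+R^\ve U^\ve\cdot\nabla\rho\big)=\int_0^t\!\!\int_Q(R^\ve-\rho)(U^\ve-U)\cdot\nabla\rho .
\]
Here we used $\phi\partial_t\rho=-U\cdot\nabla\rho$ and $\int_Q\rho\,U^\ve\cdot\nabla\rho=0$. Subtracting the two Darcy laws and testing with $U^\ve-U$ gives
\[
\|U^\ve-U\|_{L^2(Q)}\le C(1+\|U\|_{L^\infty})\|R^\ve-\rho\|_{L^2(Q)} .
\]
By \eqref{avg} applied to $|R^\ve-\rho|^2$, and by \eqref{main}, we have $\phi\int_0^t\|R^\ve-\rho\|^2_{L^2(Q)}=\int_0^t\mathcal E+o(1)$. Thus $\mathcal E(t)\le C\int_0^t\mathcal E+o(1)$ uniformly in $t$, and Gronwall's lemma gives $\sup_t\mathcal E\to0$. It follows that $R^\ve\to\rho$ and $U^\ve\to U$ in $L^2(Q_T)$. The claims on $u^\ve$ now follow from \eqref{main}, \eqref{avg} and \eqref{apr}.
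\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The subsequence exists by \eqref{apr}. By \eqref{main}, \eqref{flux} and \eqref{avg},
\[
R^\ve\rightharpoonup\rho,\qquad U^\ve\rightharpoonup U,\qquad R^\ve U^\ve\rightharpoonup\rho U+m .
\]
The map $\mathcal D$ is now affine, so $U=\mathcal D[\rho]$. The equation in \eqref{relax}, with its initial and boundary conditions, is the limit of \eqref{mass}.

The inequality follows by the div--curl argument of \cite{Sz}. Set $R'=R^\ve-\rho$ and $U'=U^\ve-U$, so that $K^{-1}U'=R'f-\nabla P'$ and $R'U'\rightharpoonup m$. The functions $\av{\rho^\ve}_\ell=\phi R^\ve+r_0^\ve$ are bounded, and their time derivatives are bounded in $L^2_tH^{-1}_x$. Along a further subsequence we therefore have $R'(t)\rightharpoonup0$ for a.e.\ $t$. Then $P'(t)\rightharpoonup0$ in $H^1(Q)$, and so $P'\to0$ in $L^2(Q_T)$. Hence $U'\cdot\nabla P'=\dv(P'U')\rightharpoonup0$. By \eqref{mey}, $U'\cdot K^{-1}U'\rightharpoonup f\cdot m$ in $L^{q/2}$.

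Let $v$ be a weak limit of $(R')^2$. The Cauchy--Schwarz inequality gives $m\cdot K^{-1}m\le v\,f\cdot m$, and $f\cdot m\ge0$. Passing to the limit in $(\rho_+-R^\ve)(R^\ve-\rho_-)\ge0$ gives $v\le(\rho_+-\rho)(\rho-\rho_-)$.
\end{proof}

\section{Failure of homogenization for $\kappa_\ve=O(\ve^2)$}\label{S5}

In this section $Q=\T^d$, and $O\ne\R^d$ is a connected periodic open set with smooth boundary. If $d=3$ we assume that $O$ is invariant under the reflection $S:y_1\mapsto-y_1$. The complement of a cubic lattice of disjoint closed balls is an example. If $d=2$ no symmetry is assumed.

\begin{theorem}\label{T4}
Let $\mu=1$ and $g=0$. There are a smooth force $f=f(x)$, a smooth positive density $\rho_0$ and $T>0$ with the following properties.
\begin{itemize}
\item[(i)] Problem \eqref{hom} has a smooth solution $(\rho,U)$ on $[0,T]$ with $\rho(0)=\rho_0$.
\item[(ii)] Let $\rho_0^\ve=\rho_0$, let (A.3) and (A.5) hold, and let $0\le\kappa_\ve\le C\ve^2$. For any weak solutions, every weak limit point $\phi\bar\rho$ of $\chi^\ve\rho^\ve$ satisfies
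\begin{equation}\label{loss}
\|\bar\rho\|^2<T\|\rho_0\|_{L^2(Q)}^2 .
\end{equation}
\end{itemize}
\end{theorem}

Transport by a smooth solenoidal field preserves the $L^2$ norm. So $\bar\rho$ is not a smooth solution of \eqref{hom} with datum $\rho_0$, for any values of the porosity and the permeability. Combined with Theorem \ref{T2}, this shows that for these data $\rho^\ve$ converges to $\rho$ \emph{if and only if} $\kappa_\ve/\ve^2\to\infty$. We do not identify $\bar\rho$.

Let $\mathsf w=W^1$. It solves the periodic Stokes problem in $O$ with force $K^{-1}e_1$, and $\int_{\T^d}\mathsf w=e_1$. It is smooth in $\overline O$, real analytic in $O$, and zero outside $O$. Its flow $X_t$ preserves $O$ and Lebesgue measure. We first find a first integral of this flow that travels at the wrong speed.

\begin{lemma}\label{LH}
There is a smooth periodic function $H\ge0$, supported in $O$, such that
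\[
\mathsf w\cdot\nabla H=0,\qquad \int_{\T^d}H=1,\qquad \int_{\T^d}H\mathsf w\ne e_1/\phi .
\]
\end{lemma}
\begin{proof}
We claim that there are a small $(d-1)$-dimensional disc $\Gamma\subset O$ transversal to $\mathsf w$, a smooth function $\tau>0$ on $\Gamma$ and $k\in\Z^d$ such that
\begin{equation}\label{per}
X_{\tau(y)}(y)=y+k\qquad\text{for }y\in\Gamma .
\end{equation}

Let $d=2$. Since $\mathsf w$ has mean $e_1$, its stream function defines a map from $\T^2$ onto $\R/\Z$. This map takes finitely many values outside $O$. By Sard's theorem it has a regular value different from these. A component of that level set is a closed orbit in $\T^2$, and so are the neighbouring level curves. This gives \eqref{per}.

Let $d=3$. Uniqueness for the cell problem gives $\mathsf w(Sy)=-S\mathsf w(y)$. Thus reflection in any plane $\{y_1=j/2\}$, $j\in\Z$, maps orbits to time-reversed orbits. By the Birkhoff theorem, the first coordinate of $X_t(y)$ tends to $+\infty$ for a set of $y$ of positive measure. Points on orbits that are somewhere tangent to one of the planes are critical values of $(t,y)\mapsto X_t(y)$, with $y\in O$ in that plane. They form a null set. So some orbit crosses $\{y_1=0\}$ and later $\{y_1=1/2\}$, both transversally. The orbits through nearby points $y$ of the first plane do the same, after a time $\tau(y)/2$ that is smooth in $y$. As usual for reversible flows, the two reflections give
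\[
X_{-t}(y)=SX_t(y),\qquad X_{\tau(y)-t}(y)=SX_t(y)+e_1 .
\]
Hence \eqref{per} holds with $k=e_1$.

The map $(y,s)\mapsto X_{s\tau(y)}(y)$ is a local diffeomorphism from $\Gamma\times(\R/\Z)$ into $O/\Z^d$. So, for $0\le\beta\in C_c^\infty(\Gamma)$ with $\int\beta\tau=1$, the formula
\[
\int_{\T^d}H\psi=\int_\Gamma\beta(y)\int_0^{\tau(y)}\psi(X_t(y))\,dt\,dy,\qquad \psi\in C(\T^d),
\]
defines a smooth probability density $H$ supported in $O$. Replacing $\psi$ by $\mathsf w\cdot\nabla\psi$ shows that $\mathsf w\cdot\nabla H=0$. Also $\int H\mathsf w=k\int\beta$.

Suppose that this vector equals $e_1/\phi$ for every $\beta$. Then $k=\tau(y)e_1/\phi$ on $\Gamma$, so $\tau$ is constant and $k\neq0$. The identity $X_\tau(y)=y+k$ then holds on the open set swept out by $\Gamma$. By analyticity and connectedness it holds in all of $O$. This is impossible, because $X_\tau$ is continuous and fixes the points of $\partial O$.
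\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
{\bf Step 1. The data.}
Identify $\T^d$ with $[-\frac12,\frac12)^d$. Take $\psi\in C_c^\infty(B_{1/3})$ with $\psi=1$ on $B_{1/4}$, and set
\[
f=K^{-1}e_1-\nabla\big(\psi(x)\,K^{-1}e_1\cdot x\big).
\]
Then $f=0$ in $B_{1/4}$. Let $\rho_0\ge1$ be smooth, non-constant, and equal to $1$ outside $B_{1/8}$. Let $\Lambda=\max|\mathsf w|$, so that $\Lambda\ge1/\phi$, and let $\Lambda T\le1/16$. The function $\rho=\rho_0(x-te_1/\phi)$ satisfies $\rho f=f$. Together with $U=e_1$ it solves \eqref{hom}. This proves (i).

\medskip\noindent{\bf Step 2. The velocity is known up to $o(\ve)$.}
Put
\[
w=\mathsf w(x/\ve),\qquad z=u^\ve-w,\qquad r=\chi^\ve(\rho^\ve-1)f .
\]
We show that $\|z\|=o(\ve)$ if $T$ is small. Since $f-K^{-1}e_1$ is a gradient, $2\ve^2\int e(w):e(v)=\int f\cdot v$ for all $v\in\mathcal V^\ve$. Let $0\le\vartheta\le1$ be a function in $C_c^1(0,T)$ that equals $1$ on $(\ve^3,T-\ve^3)$, with $|\vartheta'|\le C\ve^{-3}$. Then \eqref{en} and \eqref{mom} become
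\[
a(z,u^\ve)\le C\sigma_\ve+\iint r\cdot u^\ve,\qquad a(z,\vartheta w)=\iint r\cdot\vartheta w+I(\vartheta w).
\]
By \eqref{apr}, $|I(\vartheta w)|\le C\sigma_\ve(\ve^{-3/2}+\ve^{-1})\le C\ve^{5/2}$. Subtract the two relations, and note that $u^\ve-\vartheta w=z+(1-\vartheta)w$ with $\nn{(1-\vartheta)w}^2\le C\ve^3$. Lemma \ref{Lap} and Young's inequality give
\begin{equation}\label{z1}
\|z\|^2\le C\|r\|^2+C\ve^{5/2}.
\end{equation}
Here and in the rest of this step the constants do not depend on $T\le1$.

Let $\Theta$ be smooth and non-decreasing, with $\Theta=0$ on $(-\infty,\frac18]$ and $\Theta=1$ on $[\frac3{16},\infty)$. The function $\zeta=\Theta(|x|-\Lambda t)$ satisfies
\[
\partial_t\zeta+w\cdot\nabla\zeta\le0,\qquad \zeta=1\ \text{ on }\supp f,\qquad (\rho_0-1)\zeta(0)=0 .
\]
Set
\[
\mathcal N=\sup_{t\le T}\int_{Q^\ve}(\rho^\ve-1)^2\zeta^2,\qquad \mathcal G=\int_0^T\!\!\int_{Q^\ve}(\rho^\ve-1)^2|\nabla\zeta|^2 .
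\]
Inequality \eqref{sq} with $c=1$ gives $\mathcal N\le C\sqrt{T\mathcal N}\,\|z\|+2\kappa_\ve\mathcal G$, hence $\mathcal N\le CT\|z\|^2+4\kappa_\ve\mathcal G$. Also $\|r\|^2\le CT\mathcal N$. We fix $T$ so small that these bounds and \eqref{z1} imply
\[
\|z\|^2+\mathcal N\le C(\ve^{5/2}+\kappa_\ve\mathcal G).
\]
Since $\mathcal G$ is bounded, $\mathcal N\to0$. Thus $\chi^\ve(\rho^\ve-1)\to0$ in measure on $\{\zeta>0\}$. As $\nabla\zeta=0$ on $\{\zeta=0\}$, we get $\mathcal G\to0$. Since $\kappa_\ve\le C\ve^2$, this yields $\|z\|=o(\ve)$.

\medskip\noindent{\bf Step 3. Conclusion.}
Suppose that $\chi^\ve\rho^\ve\rightharpoonup\phi\bar\rho$ along a subsequence and that \eqref{loss} fails. Integrating \eqref{sq} in time, with $\zeta=1$ and $c=0$, gives
\[
\|\chi^\ve\rho^\ve\|^2+2\kappa_\ve\iint(T-t)|\nabla\rho^\ve|^2\le\phi T\|\rho_0\|_{L^2(Q)}^2+o(1)\le\phi\|\bar\rho\|^2+o(1).
\]
Expanding $\|\chi^\ve(\rho^\ve-\bar\rho)\|^2$, we deduce that
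\begin{equation}\label{strong}
\|\chi^\ve(\rho^\ve-\bar\rho)\|\to0,\qquad \kappa_\ve\iint(T-t)|\nabla\rho^\ve|^2\to0 .
\end{equation}
Use $H(x/\ve)\varphi(t,x)$ as a test function in \eqref{mass}, with $H$ from Lemma \ref{LH} and $\varphi\in C_c^\infty([0,T)\times\T^d)$. Since $\mathsf w\cdot\nabla H=0$, the terms containing $\nabla H$ are
\[
\frac1\ve\iint\varphi\,(\rho^\ve z-\kappa_\ve\nabla\rho^\ve)\cdot(\nabla H)(x/\ve).
\]
They tend to zero by Step 2, \eqref{strong} and the bound $\sqrt{\kappa_\ve}\le C\ve$. In the other terms we pass to the limit using \eqref{strong}. We obtain
\[
\partial_t\bar\rho+c_H\cdot\nabla\bar\rho=0,\qquad\bar\rho(0)=\rho_0,\qquad c_H=\int_{\T^d}H\mathsf w .
\]
The same computation with the constant $1/\phi$ in place of $H$ gives this equation with $e_1/\phi$ in place of $c_H$. Hence $\rho_0(x-tc_H)=\rho_0(x-te_1/\phi)$ for $0<t<T$, and so $(c_H-e_1/\phi)\cdot\nabla\rho_0=0$. But $c_H\ne e_1/\phi$, and $\rho_0-1$ is a non-zero function supported in $\overline B_{1/8}$. This contradiction proves (ii).
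\end{proof}

\end{document}
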